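\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\I}{\sqrt{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Osserman-type inequality]{
  A short proof of the Osserman-type inequality\\ for complete maxfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 We give an elementary proof of the Osserman-type inequality of Umehara and Yamada for complete maxfaces in Minkowski $3$-space, including the finiteness of the conformal type and the case of equality. One application of Cauchy's estimate shows both that each end is a puncture and that the surface has a pole there.
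\end{abstract}
\maketitle

\section*{Introduction}
By a theorem of Calabi \cite{Calabi}, a complete maximal surface in the Minkowski $3$-space $L^3$ must have singular points unless it is a plane. Umehara and Yamada \cite{UY} therefore considered projections to $L^3$ of null holomorphic immersions, which they named \emph{maxfaces}. They proved that a complete maxface $f\colon M^2\to L^3$ is defined on a finitely punctured compact Riemann surface, that its Gauss map $g$ is meromorphic at the punctures, and that
\[
   2\deg g\ge-\chi(M^2)+n,
\]
where $n$ is the number of ends. The two sides agree exactly when every end is properly embedded.

Their proof follows the theory of minimal surfaces. The topological and conformal types come from two theorems of Huber \cite{Huber}, and meromorphicity from Picard's theorem and the completeness lemma of MacLane and Voss \cite[Lemma~9.6]{Osserman}. Simple poles are excluded by a residue computation. The case of equality is treated by an asymptotic expansion and by reference to arguments of Jorge--Meeks \cite{JM} and Schoen \cite{Schoen}.

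On the other hand, Fern\'andez--L\'opez--Souam \cite{FLS} and Fern\'andez--L\'opez \cite{FL} studied maximal surfaces with isolated singularities by projecting them to a space-like plane. Fujimori and L\'opez \cite[Section~1]{FuL} outlined this approach for complete maxfaces: each end $p_j$ is a multigraph with a finite number $m_j$ of sheets, and
\[
   2\deg g=-\chi(M^2)+m_1+\dots+m_n.
\]
Theirs is the treatment closest to ours, and the projection and this formula are taken from these works. For the conformal type and meromorphicity, however, \cite{FLS} quotes Huber and Osserman, and \cite{FuL} quotes \cite{UY}.

In this note we prove the whole theorem without any of these results. Write $f=(f^0,f^1,f^2)$ and set $h=f^1+\I f^2$ and $\alpha=2\partial f^1$. The induced metric is dominated by both of the flat metrics $|dh|^2$ and $|\alpha|^2$. The first gives the topology of the ends (Section~\ref{sec:ends}). The second has large flat discs far out in each end, and Cauchy's estimate on these discs shows that $dz/\alpha\to0$, where $z$ is a bounded conformal coordinate of the end. So the end is a puncture and $\alpha$ has a pole there. Counting the zeros and poles of $\alpha$ then proves the theorem (Section~\ref{sec:complete}). Curvature, residues, asymptotic expansions and normalizations of the limit normals do not enter the argument.

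\section{Preliminaries}\label{sec:prelim}
We give $L^3$ the metric $-(dx^0)^2+(dx^1)^2+(dx^2)^2$. Throughout, $M^2$ is a connected Riemann surface, and $ds^2$ is the pull-back of this metric by the map $f\colon M^2\to L^3$ under consideration.

\begin{definition}[{cf.\ \cite[Section~2 and Definition~4.1]{UY}}]\label{def:maxface}
 A smooth map $f\colon M^2\to L^3$ is a \emph{maxface} if the $1$-forms $\varphi^j:=2\partial f^j$ are holomorphic without common zeros, $(\varphi^0)^2=(\varphi^1)^2+(\varphi^2)^2$, and $ds^2\not\equiv0$. It is \emph{complete} if $ds^2+T$ is a complete Riemannian metric for some symmetric $2$-tensor $T$ vanishing outside a compact set $C$.
\end{definition}

We may take $C$ non-empty. Since $f$ is harmonic and non-constant, $M^2$ is not compact. Put
\[
   \omega:=\tfrac12(\varphi^1-\I\varphi^2),\qquad g:=-\frac{\varphi^0}{2\omega}.
\]
(If $\omega\equiv0$, then $f$ lies in a horizontal plane, and we first replace $f^2$ by $-f^2$.) The meromorphic function $g$ is the \emph{Gauss map}. The nullity condition gives the Weierstrass-type formulas of Kobayashi \cite{Kobayashi}:
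\begin{equation}\label{eq:weier}
  (\varphi^0,\varphi^1,\varphi^2)=\bigl(-2g,\,1+g^2,\,\I(1-g^2)\bigr)\omega,
  \qquad ds^2=(1-|g|^2)^2|\omega|^2 .
\end{equation}
As the $\varphi^j$ have no common zeros, $\omega\ne0$ where $g$ is finite, and $g^2\omega\neq0$ at the poles of $g$.

We shall work with
\[
   h:=f^1+\I f^2\colon M^2\longrightarrow\C,\qquad
   \alpha:=\varphi^1=(1+g^2)\omega .
\]
Then $\Re\alpha=df^1$. Since $|1+g^2|\ge\bigl|1-|g|^2\bigr|$, we have
\begin{equation}\label{eq:compare}
   |dh|^2=ds^2+(df^0)^2\ge ds^2,\qquad |\alpha|^2\ge ds^2 .
\end{equation}
If $f$ is complete, $ds^2$ is positive definite on $M^2\setminus C$. On this set, therefore, $h$ is a local diffeomorphism, $\alpha\neq0$, and $|g|\ne1$.

Besides the Hopf--Rinow theorem and the elements of covering spaces and function theory, we need three textbook facts.

\begin{fact}[\cite{FK}, \cite{Hopf}]\label{fact}\mbox{}
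\begin{enumerate}
 \item A Riemann surface homeomorphic to an open annulus is biholomorphic to $\{r<|z|<r'\}$ for some $0\le r<r'\le\infty$.
 \item If a regular simple closed curve $c$ in $\C$ encloses $0$, then $c$ and its velocity $\dot c$ have the same winding number $\pm1$ about $0$.
 \item For a non-zero meromorphic $1$-form on a compact Riemann surface $\overline M^2$, the number of zeros minus the number of poles, counted with multiplicity, is $-\chi(\overline M^2)$.
\end{enumerate}
\end{fact}

\section{Ends of maxfaces}\label{sec:ends}
From now on, $f\colon M^2\to L^3$ is a complete maxface, and $R_0:=\max_C|h|$.

\begin{lemma}\label{lem:proper}
 The map $h\colon M^2\to\C$ is proper.
\end{lemma}
\begin{proof}
 By \eqref{eq:compare}, $|dh|^2+T$ is a complete Riemannian metric. For this metric, $h$ is a local isometry from $M^2\setminus C$ to the Euclidean plane. A shortest geodesic from a point $q\notin C$ to $C$ meets $C$ only at its last point, so $h$ maps it to a straight segment of the same length. Hence
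 \[
    \operatorname{dist}(q,C)\le|h(q)|+R_0 .
 \]
 Thus each set $\{|h|\le R\}$ is closed and bounded, and so compact.
\end{proof}

Over $\{w\in\C\,;\,|w|>R_0\}$, the map $h$ is a proper local diffeomorphism, and hence a finite covering. So $\{|h|>R_0\}$ has finitely many components $E_1,\dots,E_n$, and $E_j$ is a covering with a finite number $m_j\ge1$ of sheets. Let $E$ be one of them, with $m$ sheets. Lifting polar coordinates, we obtain a diffeomorphism
\begin{equation}\label{eq:polar}
  (R_0,\infty)\times(\R/2\pi m\Z)\ni(R,t)\longmapsto\gamma_R(t)\in E,
  \qquad h\bigl(\gamma_R(t)\bigr)=Re^{\I t}.
\end{equation}
Since the compact sets $\{|h|\le R\}$ exhaust $M^2$, the annuli $E_1,\dots,E_n$ represent the ends of $M^2$, and the sets $E\cap\{|h|>R\}$ form a basis of neighborhoods of the end $E$. As in \cite{UY}, an end is called \emph{properly embedded} if $f$ is an embedding on some neighborhood of it. (The map $f$ is proper in any case, by Lemma~\ref{lem:proper}.)

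\begin{lemma}\label{lem:embedded}
 The end $E$ is properly embedded if and only if $m=1$.
\end{lemma}
\begin{proof}
 If $m=1$, then $f|_E$ parametrizes a graph over $\{|w|>R_0\}$. Suppose $m\geq2$ and let $R>R_0$. The continuous function
 \[
    f^0\bigl(\gamma_R(t+2\pi)\bigr)-f^0\bigl(\gamma_R(t)\bigr)
 \]
 has integral zero over $\R/2\pi m\Z$, so it vanishes at some $t$. The distinct points $\gamma_R(t)$ and $\gamma_R(t+2\pi)$ then have the same image under $f$. As $R$ is arbitrary, $f$ is not injective on any neighborhood of the end.
\end{proof}

\section{Complete maxfaces and the inequality}\label{sec:complete}
The following is the main step.

\begin{lemma}\label{lem:pole}
 The end $E$ is conformally a puncture $p$, and $\alpha$ has a pole at $p$. Moreover, $g$ extends meromorphically to $p$, and $|g(p)|\ne1$.
\end{lemma}
\begin{proof}
 By Fact~\ref{fact}\,(1), we identify $E$ with $\{r<|z|<r'\}$. After an inversion and a dilation if necessary, $r<1<r'$, and $|z|\to r$ corresponds to $|h|\to\infty$. Let $A:=\{r<|z|<1\}$, whose boundary in $M^2$ is the circle $\{|z|=1\}$. For $q\in A$, let $\rho(q)$ be the distance from $q$ to this circle in the metric $ds^2+T$. By completeness, $\rho(q)\to\infty$ uniformly as $|z(q)|\to r$. We claim that the nowhere vanishing holomorphic function $\psi:=dz/\alpha$ satisfies
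 \begin{equation}\label{eq:cauchy}
    |\psi(q)|\le\frac1{\rho(q)}\qquad(q\in A).
 \end{equation}

 Indeed, closed $(ds^2+T)$-balls about $q$ of radius less than $\rho(q)$ are compact subsets of $A$, and $|\alpha|^2\ge ds^2+T$ on $A$. So the unit-speed geodesics of $|\alpha|^2$ starting at $q$ exist and stay in $A$ for all times less than $\rho(q)$. If we identify $T_qM^2$ with $\C$ by $\alpha$, the exponential map of $|\alpha|^2$ is therefore a map
 \[
    \phi\colon\{w\in\C\,;\,|w|<\rho(q)\}\longrightarrow A,\qquad\phi(0)=q .
 \]
 Local primitives of $\alpha$ are Euclidean coordinates for $|\alpha|^2$, so the integral of $\alpha$ along the geodesic $s\mapsto\phi(sw)$, $0\le s\le1$, equals $w$. As $\phi^*\alpha$ is closed, this means $\phi^*\alpha=dw$, that is, $d(z\circ\phi)=(\psi\circ\phi)\,dw$. Thus $z\circ\phi$ is holomorphic, is bounded by $1$, and has derivative $\psi(q)$ at $0$. Cauchy's estimate gives \eqref{eq:cauchy}.

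 Now expand $\psi=\sum_{l\in\Z}c_lz^l$. Then
 \[
    |c_l|\le s^{-l}\max_{|z|=s}|\psi|\qquad(r<s<1),
 \]
 and the maximum tends to $0$ as $s\to r$, by \eqref{eq:cauchy}. If $r>0$, all $c_l$ vanish, which is impossible. So $r=0$, and the same inequality gives $c_l=0$ for $l\le0$. Hence $\alpha=dz/\psi$ has a pole at the puncture $p$ given by $z=0$.

 Finally, $|g|\neq1$ on the connected set $A$, so one of $g$ and $1/g$ has modulus less than $1$ on $A$. That function extends holomorphically to $p$, and its modulus at $p$ is less than $1$ by the maximum principle.
\end{proof}

\begin{lemma}\label{lem:order}
 The order of the pole of $\alpha$ at $p$ is $m+1$.
\end{lemma}
\begin{proof}
 Let $k\ge1$ be this order. Choose $R$ so large that $\gamma:=\gamma_R$ lies in $A$. We compute the winding number of $t\mapsto\alpha(\dot\gamma(t))$ about $0$ in two ways.

 The curve $c:=z\circ\gamma$ is regular and simple, and it encloses $0$ because $\gamma$ generates $\pi_1(E)$. The only zero of $\psi$ in the unit disc is the origin, and it has order $k$. By Fact~\ref{fact}\,(2), the winding number of $\alpha(\dot\gamma)=\dot c/\psi(c)$ is $\pm(1-k)$.

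 On the other hand, $\Re\alpha=df^1$, and we can write $\Im\alpha=a\,df^1+b\,df^2$ on $E$. The function $b$ has no zeros, since the real and imaginary parts of a non-zero $(1,0)$-form are linearly independent. By \eqref{eq:polar},
 \[
    \alpha(\dot\gamma)=R\bigl(-\sin t+\I(-a\sin t+b\cos t)\bigr).
 \]
 This expression is non-zero whenever $b\ne0$. So we may deform $(a,b)$ linearly to $(0,\operatorname{sgn}b)$ without changing the winding number. The resulting curve $R(-\sin t\pm\I\cos t)$, $0\le t\le2\pi m$, winds $\pm m$ times. Hence $m=|1-k|=k-1$.
\end{proof}

\begin{theorem}[{Umehara--Yamada \cite[Theorems 4.6 and 4.11]{UY}}]\label{thm:main}
 Let $f\colon M^2\to L^3$ be a complete maxface. Then $M^2$ is biholomorphic to $\overline M^2\setminus\{p_1,\dots,p_n\}$ for a compact Riemann surface $\overline M^2$, the Gauss map $g$ is meromorphic on $\overline M^2$, and
 \[
    2\deg g\ge-\chi(M^2)+n=-\chi(\overline M^2)+2n .
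 \]
 Equality holds if and only if every end is properly embedded.
\end{theorem}
\begin{proof}
 By Lemmas \ref{lem:proper} and \ref{lem:pole}, adding a point $p_j$ to each $E_j$ gives a compact Riemann surface $\overline M^2$ on which $g$ and $\alpha$ are meromorphic.

 At a pole of $g$ in $M^2$, we have $\alpha=(1+g^{-2})g^2\omega\ne0$. At the other points of $M^2$, we have $\alpha=(g-\I)(g+\I)\omega$ with $\omega\ne0$. So the zeros of $\alpha$ are the solutions of $g=\pm\I$ in $M^2$, with the same multiplicities. Since $|g(p_j)|\ne1$, there are exactly $2\deg g$ of them. (If $g$ is constant, then $|g|\neq1$ and there are none.) The poles of $\alpha$ are the points $p_j$, with orders $m_j+1$ by Lemma~\ref{lem:order}. Thus Fact~\ref{fact}\,(3) yields
 \begin{equation}\label{eq:JM}
    2\deg g=-\chi(\overline M^2)+\sum_{j=1}^n(m_j+1)
           =-\chi(M^2)+n+\sum_{j=1}^n(m_j-1).
 \end{equation}
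 The last sum is non-negative. By Lemma~\ref{lem:embedded}, it vanishes exactly when every end is properly embedded.
\end{proof}

\begin{remark}
 If $M^2$ is given in advance as a punctured compact Riemann surface, as in \cite[Theorem~4.11]{UY}, one takes for $z$ a local coordinate at the puncture, and Fact~\ref{fact}\,(1) is not needed. Also, since $|g(p_j)|\ne1$, the tensor $K\,ds^2=4|dg|^2/(1-|g|^2)^2$ is smooth at $p_j$, where $K$ is the Gaussian curvature. So the ends have finite total curvature, which is the assertion of \cite[Theorem~4.6]{UY}.
\end{remark}

\begin{remark}
 We indicate the origins of the individual steps. The statement of Lemma~\ref{lem:proper}, and the relation between the number of sheets and the pole order, are noted in \cite[Section~1]{FuL}; see also \cite{FL}. Counting sheets by the winding of a velocity vector, and the observation that the height cannot separate several sheets, appear for isolated singularities in the proof of \cite[Lemma~2.1]{FLS}.

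 The first assertion of Lemma~\ref{lem:pole} is a known property of complete flat ends; see \cite{Huber}, \cite[Section~9]{Osserman} and \cite[Lemma~B.3]{Nie}. The usual proof of the completeness lemma assumes that the end is a puncture. It splits the Laurent series of a logarithm to reduce the problem to an entire function, and then studies the inverse of a primitive of that function (see \cite{Osserman} and \cite{OY}). The device of inverting a primitive on a large disc and using the Schwarz lemma there is also due to Osserman \cite{Osserman60}. The simplification here comes from applying it to the coordinate $z$ itself, so that \eqref{eq:cauchy} gives the puncture and the pole together, and from using the single form $\alpha$ at all ends and in the final count.
\end{remark}

\section{Examples}
We illustrate \eqref{eq:JM} with two surfaces from \cite[Section~5]{UY}.

\begin{example}[Lorentzian catenoid]
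 Take $M^2=\C\setminus\{0\}$ and $(g,\omega)=(z,dz/z^2)$. The form $\alpha=(1+z^{-2})\,dz$ has double poles at $0$ and $\infty$. Both ends have one sheet, and both sides of the inequality equal $2$.
\end{example}

\begin{example}[Lorentzian Enneper surface]
 Take $M^2=\C$ and $(g,\omega)=(z,dz)$. Then $h=\bar z+z^3/3$ has three sheets near $\infty$, where $\alpha=(1+z^2)\,dz$ has a pole of order $4$. The end is not embedded, and $2\deg g=2>0=-\chi(M^2)+1$.
\end{example}

\end{document}
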